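\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\title{Tunnel systems and Ford domains in hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bdy}{\partial}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\begin{abstract}
The geodesics dual to the faces of a Ford domain are the natural
candidates for a geodesic system of tunnels in a cusped hyperbolic
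3--manifold. We show that they need not contain any small system. For
every $k$ there is a one--cusped finite volume manifold of tunnel number
at most six in which every tunnel system made of canonical edges has more
than $k$ tunnels. The same holds for geodesics that minimize distance to
the cusp up to a prescribed additive error. We also disprove the
conjecture of Lackenby and Purcell that the core tunnel of a geometrically
finite $(1;2)$--compression body is always dual to a face of the Ford
domain.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic 3--manifold of finite volume is determined by its topology,
so one hopes to recognize its distinguished topological objects in its
geometry. Unknotting tunnels are a long standing test of this hope.

Let $M$ be a compact orientable 3--manifold whose boundary is a torus. A
\emph{tunnel system} for $M$ is a finite set of disjoint, properly
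embedded arcs whose exterior is a handlebody. The least size of such a set
is the \emph{tunnel number} of $M$, and a system of size one is an
\emph{unknotting tunnel}. If the interior of $M$ is hyperbolic, then its
geometry supplies a tunnel system: the set of all edges of the canonical
decomposition \cite{EP}, which are the geodesics dual to the faces of the
Ford domain. This system is usually far too large. We study whether a
small system can be selected from it.

Adams asked whether an unknotting tunnel is always isotopic to a geodesic
\cite{Adams}. Sakuma and Weeks conjectured that it is isotopic to a
canonical edge \cite{SW}. This holds for 2--bridge knots
\cite{AdamsReid, ASWY}, but Heath and Song found a counterexample
\cite{HS}, and Cooper, Futer, and Purcell found infinitely many
\cite{CFP}. Lackenby and Purcell turned to the
\emph{$(1;2)$--compression body}, a regular neighborhood of the boundary
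torus and the tunnel. They conjectured that in every geometrically finite
structure on it the tunnel is isotopic to a geodesic, and further that this
geodesic is dual to a face of the Ford domain
\cite[Conjectures 1.1 and 5.11]{LP}. Burton and Purcell showed that with
two or more tunnels, a particular system can have self--intersecting
geodesic representatives \cite{BP}. In their examples a better system can
be read off from the Ford domain, and they asked whether a manifold of
tunnel number $n$ always has \emph{some} geodesic system of $n$ tunnels.

Our first result disproves Conjecture 5.11 of \cite{LP}. It also shows
that, with any number of tunnels, the freedom to change the system does not
rescue that conjecture.

\begin{theorem}\label{thm:compress}
For every $n\geq 1$, the $(1;n+1)$--compression body has a minimally
parabolic, geometrically finite uniformization in which no system of core
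tunnels is homotopic to a set of geodesics dual to faces of the Ford
domain.
\end{theorem}

The examples of \cite{HS, CFP} leave open the possibility that a few
canonical edges, with their number bounded in terms of the tunnel number,
always form a tunnel system. Our main result rules this out.

\begin{theorem}\label{thm:main}
For every $k\geq 1$ there is an orientable, one--cusped, finite volume
hyperbolic 3--manifold of tunnel number at most $6$ in which no set of $k$
or fewer edges of the canonical decomposition is a tunnel system.
\end{theorem}

The proof uses only one property of canonical edges: each half of such an
edge minimizes distance to the cusp up to an additive error of $\log 2$.
Theorem~\ref{thm:efficient} allows any prescribed error. So the conclusion
also applies to diagonals of canonical cells, and hence to every geometric
triangulation that subdivides the canonical decomposition.

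The manifolds contain long product regions in which every shortest path
from the bottom to the top is knotted. This contrasts with Otal's theorem
that very short closed geodesics are unknotted in a product \cite{Otal}. A
product region does not affect our bound on tunnel number, but every tunnel
system has to cross it. We build the region from mirror images of one
block. This forces nearly minimizing geodesics to be nearly symmetric over
long stretches, and we use the symmetry to find a non--free subgroup of the
fundamental group of their exterior.

Several ideas are borrowed. The reason a tunnel is hidden in
Theorem~\ref{thm:compress} is the one found in finite volume in
\cite{CFP}; what is new is that it can occur for a faithful representation
of the compression body group. Gluing along 3--punctured spheres and then
Dehn filling follows \cite{CLP, BP}. The design of the block was suggested
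by Minsky's model manifolds \cite{Minsky}, though we do not use them.

We do not settle the question of Adams (see \cite{Elzenaar} for a recent
account) or that of Burton and Purcell. Our results show that a positive
answer to the latter would have to use geodesics that are arbitrarily far
from minimizing. They suggest the following weaker question.

\begin{question}
Does every one--cusped hyperbolic 3--manifold have a geodesic tunnel system
whose size is bounded in terms of the tunnel number?
\end{question}

\section{Background}

Here we fix notation, state the theorems we will quote, and prove three
preliminary lemmas. All 3--manifolds are orientable.

\subsection{The topology of compression bodies}

The \emph{$(1;n+1)$--compression body} $C_n$ is obtained from
$T^2\times[0,1]$ by attaching $n$ 1--handles to $T^2\times\{1\}$. A
\emph{system of core tunnels} is a set of $n$ disjoint arcs with endpoints
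on $T^2\times\{0\}$ such that $C_n$ is a regular neighborhood of the union
of these arcs and that torus. Write $\Gamma_\infty\cong\ZZ^2$ for the
fundamental group of the torus. An oriented arc determines a double coset
of $\Gamma_\infty$. Representatives $\gamma_1,\dots,\gamma_n$ for a system
of core tunnels satisfy
$\pi_1(C_n)=\Gamma_\infty*\langle\gamma_1\rangle*\dots*\langle\gamma_n\rangle$.

When $n=1$, the following standard fact identifies the tunnel
algebraically.

\begin{lemma}\label{lem:generator}
If $\Gamma_\infty$ and $g$ generate $\Gamma_\infty*\langle\gamma\rangle$,
then $g\in\Gamma_\infty\gamma^{\pm1}\Gamma_\infty$.
\end{lemma}

\begin{proof}
The group acts on the tree whose vertices are the cosets $h\Gamma_\infty$,
with an edge from $h\Gamma_\infty$ to $h\gamma\Gamma_\infty$ for each $h$.
The action is free on edges and preserves their orientations. Let $\pi$ be
the path from $\Gamma_\infty$ to $g\Gamma_\infty$. Its length $L$ is odd,
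because the exponent sum of $\gamma$ in $g$ is $\pm1$. So distinct
translates of $\pi$ have distinct middle edges.

By hypothesis, $\Gamma_\infty$ is joined to $\gamma\Gamma_\infty$ by a
concatenation of translates of $\pi^{\pm1}$. Take one with the fewest
terms. Consecutive terms are distinct translates, so they backtrack along
fewer than $L/2$ edges. The reduced path therefore has length at least $L$.
Hence $L=1$.
\end{proof}

We will also need a description of compressions of punctured surfaces.

\begin{lemma}\label{lem:ball}
Let $M$ be irreducible, and let $F\subset M$ be a closed, connected,
$\pi_1$--injective surface of positive genus that either separates $M$ or
lies in $\bdy M$. Let $G$ be a union of properly embedded arcs transverse
to $F$. Suppose $F\setminus G$ has a compressing disk in $M\setminus G$ on
one side of $F$. Then that disk and a disk of $F$ bound a ball on that
side, and the ball contains a subarc of $G$ with both endpoints on $F$.
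\end{lemma}

\begin{proof}
The boundary of the compressing disk bounds a disk $\Delta\subset F$, and
$\Delta$ meets $G$. The two disks bound a ball. The ball cannot contain
$F\setminus\Delta$, since $F$ is $\pi_1$--injective. An arc of $G$ that
enters the ball can leave it only through $\Delta$.
\end{proof}

\subsection{Hyperbolic geometry}

Let $\Gamma<\PSL(2,\CC)$ be discrete and torsion free, and suppose the
stabilizer $\Gamma_\infty$ of $\infty$ is a rank two parabolic group. Fix a
horoball $H$ about $\infty$. For $g\notin\Gamma_\infty$, the
\emph{isometric sphere} $I(g)$ is the hemisphere equidistant from $H$ and
$g^{-1}H$. Removing from $\HH^3$ the open half--balls bounded by all
isometric spheres leaves the \emph{equivariant Ford domain} $\F$. We call
$I(g)$ \emph{visible} if it contains a face of $\F$. Its \emph{dual} is the
geodesic from $\infty$ to $g^{-1}(\infty)$. Visibility depends only on the
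double coset of $g$, and is unchanged when $g$ is inverted \cite{LP}. The
group is \emph{minimally parabolic} if every parabolic element lies in a
rank two parabolic subgroup.

We use the following form of the Dehn filling theorem. It is due to
Thurston \cite{Thurston} in finite volume, and to Bonahon--Otal \cite{BO}
and Comar \cite{Comar} in general; see also \cite{Bromberg}.

\begin{theorem}\label{thm:filling}
Let $X=\HH^3/\Gamma$ be geometrically finite and minimally parabolic. On
each of some set of cusps, choose a sequence of distinct slopes. For large
$j$, the $j$th Dehn filling is uniformized by a geometrically finite,
minimally parabolic group $\Gamma_j$, in which each filled cusp group has
loxodromic cyclic image. The quotient maps $\rho_j\colon\Gamma\to\Gamma_j$
converge to the identity, and $\Gamma_j$ converges geometrically to
$\Gamma$. If $X$ has finite volume, then the inclusions of any compact core
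of $X$ into the fillings can be chosen to converge smoothly to an isometry.
\end{theorem}

Our finite volume manifolds are assembled from maximally cusped pieces.
These come from Thurston's uniformization theorem for acylindrical pared
manifolds \cite{Morgan}, which has the following special case.

\begin{theorem}\label{thm:pared}
Each of the following manifolds has a complete hyperbolic metric of finite
volume with totally geodesic boundary.
\begin{enumerate}
\item The complement in $Y\times[0,1]$ of
$(\bdy Y\times[0,1])\cup(U\times\{0\})\cup(U'\times\{1\})$, where $U,U'$
are nonempty pants decompositions of a compact orientable surface $Y$ with
no isotopy class in common. (Here $\bdy Y$ is not counted as part of $U$
or $U'$.)
\item The complement of $U$ in the twisted $I$--bundle over a closed
nonorientable hyperbolic surface, where $U$ is a pants decomposition of the
boundary that has no isotopy class in common with its image under the
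covering involution.
\end{enumerate}
\end{theorem}

The boundary components of these pieces are 3--punctured spheres. They are
rigid, so pieces can be glued along them by isometries. In each piece,
choose disjoint horoball neighborhoods of the cusps that meet every end of
every 3--punctured sphere along a horocycle of one fixed small length.
These neighborhoods match under gluing, so the glued metric is complete.

\subsection{Tunnel systems and hyperbolic geometry}

Let $M$ have finite volume and one cusp, and let $f$ be the signed distance
to an embedded horoball neighborhood of the cusp, negative inside it. A
geodesic with both ends in the cusp has a compact part, running from its
first exit from this neighborhood to its last entry. The midpoint divides
this part into two \emph{halves}. We parametrize each half by arclength,
starting at the cusp neighborhood.

\begin{define}
The geodesic is \emph{$\kappa$--efficient} if both halves $\rho$ satisfy
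\begin{equation}\label{eq:efficient}
f(\rho(s))\geq s-\kappa\quad\text{for all }s.
\end{equation}
\end{define}

This does not depend on the cusp neighborhood. We say that a set of
geodesics is a tunnel system if they are simple and disjoint, and meet a
sufficiently large compact core of $M$ in a tunnel system.

\begin{lemma}\label{lem:canonical}
Every edge or diagonal of a cell of the canonical decomposition is
$(\log 2)$--efficient.
\end{lemma}

\begin{proof}
Lift the geodesic to run from $\infty$ to $0$. Let the horoball at $\infty$
have height $1$, and let the horoball at $0$ have diameter $r_0^2$. Since
$0$ and $\infty$ are vertices of one cell, there is a point $x\in\HH^3$ for
which both of these horoballs are nearest ones. It lies on the hemisphere
of radius $r_0$ about $0$. One half of the geodesic consists of the points
$(0,t)$ with $r_0\leq t\leq1$, and $s=-\log t$.

Consider any horoball of the packing centered at $z\in\CC$, and let $r^2$
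be its diameter. The point $x$ is not inside the hemisphere of radius $r$
about $z$, so $r\leq|z|+r_0\leq|z|+t$. The signed distance from $(0,t)$ to
this horoball is
\[
\log\frac{|z|^2+t^2}{r^2t}\;\geq\; s+\log\frac{|z|^2+t^2}{(|z|+t)^2}
\;\geq\; s-\log2 .
\]
The other half is treated in the same way.
\end{proof}

\section{Tunnel systems in compression bodies}

We obtain our compression bodies by Dehn filling an explicit manifold in
two stages. For $\eta\in\CC$, set
\[
b=\begin{bmatrix}1&0\\2&1\end{bmatrix},\qquad
c=\begin{bmatrix}1&2\\0&1\end{bmatrix},\qquad
t=\begin{bmatrix}1&1+\eta\\0&1\end{bmatrix},
\]
and let $a=cb^{-1}$ and $w=c^{-1}tbt^{-1}b$. The elements $a$ and $b$ are
parabolic, and fix $1$ and $0$ respectively. Multiplying matrices gives
\begin{equation}\label{eq:trace}
\tr w=-2-4\eta^2 .
\end{equation}

\begin{lemma}\label{lem:eta}
For some $\eta$ with $|\eta|<1$, there are parabolics $a',b'$ such that
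\[
\widehat\Gamma=\langle\, b,c,t,a',b'\mid [c,t]=[a,a']=[b,b']=1\,\rangle
\]
is a faithful presentation of a geometrically finite, minimally parabolic
group, with cusp subgroups $\langle a,a'\rangle$, $\langle b,b'\rangle$ and
$\langle c,t\rangle$.
\end{lemma}

\begin{proof}
Begin with $\eta=i$. The isometric circles of $b^{\pm1}$ have radius $1/2$
and centers $\mp1/2$. Their translates under $\langle c,t\rangle$ form the
square packing with centers $\frac12+\ZZ[i]$. Modulo $\langle c,t\rangle$
there are four points of tangency: $0$, $1$, and $\frac{\pm1+i}{2}$. They
form three cycles. The first two points are fixed by $b$ and $a$. The point
$\frac{-1+i}{2}$ is carried by $b$ to $\frac{1+i}{2}$, and its cycle
transformation is $w$, which is parabolic by \eqref{eq:trace}. By
Poincar\'e's theorem \cite[IV.H--I]{Maskit}, the group generated is
$\langle c,t\rangle*\langle b\rangle$. It is geometrically finite, with
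rank one cusp subgroups $\langle a\rangle$, $\langle b\rangle$,
$\langle w\rangle$.

Each rank one cusp is doubly cusped. So the combination theorem
\cite[VII.C]{Maskit} lets us adjoin parabolics $a',b',w'$, commuting with
$a,b,w$ respectively and having large transverse translation. The result is
geometrically finite and minimally parabolic, and the three commutation
relations are the only new ones.

Apply Theorem~\ref{thm:filling} to the slopes $w'w^{-m}$. Filling
eliminates $w'$, and leaves the presentation in the statement. Since the
images of $a,b,c$ remain parabolic, we may conjugate so that
$\rho_m(b)=b$ and $\rho_m(c)=c$. Then $\rho_m(t)$ has the form above, with
parameter $\eta_m\to i$.

Let $\ell_m$ and $\ell_m'$ be the complex lengths of $\rho_m(w)$ and
$\rho_m(w')$ along their common oriented axis, chosen to tend to $0$. The
ratio $\ell_m'/\ell_m$ converges to the shape of the cusp
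$\langle w,w'\rangle$, so is bounded. Also $\re\ell_m'=m\re\ell_m$. Hence
$\re\ell_m=o(|\ell_m|)$. By \eqref{eq:trace},
$-2-4\eta_m^2=2\cosh(\ell_m/2)$, that is, $\eta_m^2=-\cosh^2(\ell_m/4)$.
Therefore
\[
|\eta_m|^2=1+\sinh^2(\re\ell_m/4)-\sin^2(\im\ell_m/4)<1
\]
for large $m$.
\end{proof}

The last estimate is an instance of the fact that cusp points on the
boundary of the Maskit slice point inward \cite{Miyachi}.

\begin{prop}\label{prop:hidden}
There is a minimally parabolic, geometrically finite uniformization
$\Gamma_\infty*\langle\gamma\rangle$ of $C_1$ in which $\gamma$ represents
the core tunnel, and $I(\gamma^{-1})$ lies in the open half--ball bounded
by another isometric sphere. In particular, $I(\gamma^{\pm1})$ are not
visible.
\end{prop}

\begin{proof}
Let $\widehat\Gamma$ be as in Lemma~\ref{lem:eta}, let $g=tc^{-1}$, and let
$H$ be a horoball centered at $1$. Since $g$ is a Euclidean translation
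with $g(1)=\eta$, the plane equidistant from $H$ and $gH$ is the vertical
plane bisecting $1$ and $\eta$. Because $|\eta|<1$, the point $0$ lies
strictly on the side of $\eta$. Now conjugate $\widehat\Gamma$ so that $a$
fixes $\infty$, and let $x$ be the new fixed point of $b$. We have shown
that $x$ lies strictly inside $I(g^{-1})$.

Apply Theorem~\ref{thm:filling} to the slopes $tc^{-j}$ and
$b^{2j+1}(b')^2$, normalizing so that $\rho_j(a)$ fixes $\infty$. The first
filling eliminates $t$. The second makes $\langle b,b'\rangle$ cyclic,
generated by $\gamma_j=\rho_j(b^{j+1}b')$, and $\gamma_j^2=\rho_j(b)$. As
$c=ab$, we obtain
\[
\Gamma_j=\rho_j\langle a,a'\rangle*\langle\gamma_j\rangle\cong\ZZ^2*\ZZ .
\]
A compact irreducible orientable 3--manifold with this fundamental group is
the boundary connected sum of $T^2\times[0,1]$ and a solid torus. So
$\Gamma_j$ uniformizes $C_1$. By Lemma~\ref{lem:generator}, $\gamma_j$
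represents the core tunnel.

The $\gamma_j$ leave every compact subset of $\PSL(2,\CC)$. Otherwise
geometric convergence would give a square root of $b$ in $\widehat\Gamma$.
It would commute with $b$ and so lie in $\langle b,b'\rangle$, where $b$ is
not a square.

Fix $o\in\HH^3$, and pass to a subsequence so that $\gamma_j(o)$ and
$\gamma_j^{-1}(o)$ converge to points at infinity. Since $\gamma_j$
commutes with $\rho_j(b)$, and $\rho_j(b)\to b$, both limits are fixed by
$b$. So both equal $x$. It follows that $\gamma_j\to x$ uniformly on
compact subsets of $\overline{\HH}{}^3\setminus\{x\}$, and in particular on
$H$. Thus the center of $I(\gamma_j^{-1})$ tends to $x$, and its radius
tends to $0$. Meanwhile $I(\rho_j(g)^{-1})$ converges to $I(g^{-1})$. For
large $j$, the first sphere lies strictly inside the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Let $\Gamma'=\Gamma_\infty*\langle\gamma\rangle$ be given by
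Proposition~\ref{prop:hidden}. It is geometrically finite of infinite
covolume, so the closure of its Ford domain contains an open subset of
$\CC$. In that subset choose $2n-2$ small round disks of equal radius,
whose $\Gamma_\infty$--translates have disjoint closures. Pair them by
loxodromics $\gamma_2,\dots,\gamma_n$ having their boundaries as isometric
circles. By Klein combination,
\[
\Gamma=\Gamma'*\langle\gamma_2\rangle*\dots*\langle\gamma_n\rangle
\]
is a minimally parabolic, geometrically finite uniformization of $C_n$.

The part of the Ford domain of $\Gamma'$ outside the translates of the new
hemispheres is a fundamental domain for $\Gamma$ modulo $\Gamma_\infty$. It
contains the Ford domain of $\Gamma$, so equals it. Thus if $I(h)$ is
visible, then either $h\in\Gamma'$ or
$h\in\Gamma_\infty\gamma_i^{\pm1}\Gamma_\infty$ for some $i\geq2$. The
spheres $I(\gamma^{\pm1})$ remain invisible.

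Suppose $n$ elements with visible isometric spheres generate $\Gamma$
together with $\Gamma_\infty$. Counting exponent sums shows that they
include one from the double coset of each $\gamma_i^{\pm1}$, $i\geq2$.
Retracting $\Gamma$ onto $\Gamma'$ shows that the remaining element lies in
$\Gamma'$ and generates it together with $\Gamma_\infty$. By
Lemma~\ref{lem:generator} it lies in
$\Gamma_\infty\gamma^{\pm1}\Gamma_\infty$, so its isometric sphere is not
visible. This is a contradiction.
\end{proof}

\section{Finite volume manifolds of bounded tunnel number}

In this section we prove Theorem~\ref{thm:main}. We first give a
topological criterion for an exterior not to be a handlebody. We then build
a block whose shortest crossing arcs meet the criterion, show that
efficient geodesics follow those arcs through a chain of blocks, and Dehn
fill.

Throughout, $\Sigma$ is a closed orientable surface of genus $4$. A link in
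a product $\Sigma\times I$ is \emph{level} if each component lies in a
level surface. Surgery coefficients on a level link are taken with respect
to the framing given by the levels. A $1/n$ surgery amounts to cutting
along a level and regluing by a power of a Dehn twist. So it yields a
product again, and the levels that miss the link remain levels.

\subsection{Knotted arcs in a product}

A \emph{spanning arc} is a properly embedded arc
$\alpha\subset\Sigma\times I$ running from the bottom to the top. Suppose
its projection to $\Sigma$ is generic. A crossing occurs at two parameter
values $s<s'$. Call it \emph{reversed} if $\alpha(s)$ lies above
$\alpha(s')$. Call it \emph{essential} if the projection of
$\alpha|_{[s,s']}$ is a homotopically nontrivial loop in $\Sigma$.

\begin{define}
Let $\omega(\alpha)$ be the sum of the signs of the crossings of $\alpha$
that are both reversed and essential.
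\end{define}

This is a simple relative of the index polynomials of virtual knots
\cite{Henrich}.

\begin{lemma}\label{lem:omega}
The integer $\omega(\alpha)$ is invariant under isotopy of spanning arcs.
It vanishes if $\alpha$ is isotopic to a vertical arc.
\end{lemma}

\begin{proof}
A generic isotopy changes the diagram by Reidemeister moves, and by moves
in which an endpoint passes across a strand. The first Reidemeister move
involves an inessential crossing. The second involves two crossings of
opposite sign with homotopic loops, and both or neither are reversed. The
third preserves the data of each crossing. The initial point is the lowest
point of $\alpha$ and the terminal point is the highest, so an endpoint
move involves a crossing that is not reversed. Finally, a slightly tilted
vertical arc has no crossings.
\end{proof}

\begin{lemma}\label{lem:nonfree}
Let $\A'$ be a finite set of disjoint spanning arcs in $\Sigma\times[0,1]$,
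at least one of which has $\omega\neq0$. Extend them to $\Sigma\times[0,2]$
by reflection in $\Sigma\times\{1\}$. There is an integer $N\geq1$ with the
following property. Take any level link in $\Sigma\times(0,2)$ that misses
the arcs and $\Sigma\times\{1\}$, and perform $1/n$ surgery on each
component, where $N$ divides $n$. Then the exterior of the arcs in the
surgered manifold does not have free fundamental group.
\end{lemma}

\begin{proof}
Let $m$ be the number of arcs. Let $E$ and $DE$ be their exteriors in
$\Sigma\times[0,1]$ and $\Sigma\times[0,2]$. Let $\Phi$ be the fundamental
group of $E\cap(\Sigma\times\{1\})$, a free group of rank $r=m+7$. By
Lemma~\ref{lem:ball} and the loop theorem, $\Phi$ injects into $\pi_1(E)$.
So $\pi_1(DE)=\pi_1(E)*_\Phi\pi_1(E)$.

We claim $\Phi\neq\pi_1(E)$. The manifold $E$ is irreducible. So if
$\Phi=\pi_1(E)$, then $E$ is a product over the surface
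$E\cap(\Sigma\times\{1\})$ \cite[Theorem 10.2]{Hempel}. By uniqueness of
collars, we may take the annuli around the arcs to be vertical in this
product. We obtain a homeomorphism of $\Sigma\times[0,1]$ that is the
identity on the top and takes the arcs to vertical arcs. It is isotopic to
the identity \cite[Lemma 3.5]{Waldhausen}, contrary to
Lemma~\ref{lem:omega}.

We now use the doubling trick of Long and Niblo \cite{LN}. Choose an
element of $\pi_1(E)\setminus\Phi$. Its two copies in $\pi_1(DE)$ are
distinct. Since $DE$ is Haken, its fundamental group is residually finite
\cite{HempelRF}, and so some finite quotient $Q$ distinguishes the two
copies. For $\theta\in\Hom(\Phi,Q)$, let $e(\theta)$ be the number of
extensions of $\theta$ to $\pi_1(E)$. Then $e(\theta)\geq2$ for some
$\theta$. We have
\[
\sum_\theta1=|Q|^r,\qquad
\sum_\theta e(\theta)=|\Hom(\pi_1E,Q)|,\qquad
\sum_\theta e(\theta)^2=|\Hom(\pi_1DE,Q)| .
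\]
Since $\sum(e(\theta)-1)^2>0$, the last two numbers are not both equal to
$|Q|^r$.

Set $N=|Q|$, and let $E'\subset DE'$ be the surgered versions of
$E\subset DE$. Let $\mu,\lambda$ be the meridian and longitude of a link
component. Since $N$ divides $n$, a homomorphism to $Q$ kills
$\mu\lambda^n$ if and only if it kills $\mu$. So the surgeries do not
change the number of homomorphisms to $Q$.

Both $E'$ and $DE'$ are exteriors of $m$ spanning arcs in a product, so
both have first Betti number $r$. Also $\pi_1(E')$ injects into
$\pi_1(DE')$, again by Lemma~\ref{lem:ball}. If $\pi_1(DE')$ were free,
then both groups would be free of rank $r$. Both would then have exactly
$|Q|^r$ homomorphisms to $Q$, a contradiction.
\end{proof}

\subsection{Maximally cusped blocks}

Let $\Pi_1,\Pi_2,\Pi_3$ be disjoint one--holed tori in $\Sigma$, with
boundaries $p_1,p_2,p_3$. Let $P$ be a pants decomposition of $\Sigma$
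containing these three curves.

\begin{prop}\label{prop:block}
There is a level link $\Lambda_B\subset\Sigma\times(0,1)$ such that
\[
B=(\Sigma\times[0,1])\setminus\big(\Lambda_B\cup(P\times\{0,1\})\big)
\]
has a complete finite volume hyperbolic metric with totally geodesic
boundary, with the following properties. Write $\bdy_0B$ and $\bdy_1B$ for
the bottom and top of $B$.
\begin{enumerate}
\item No cusp of $B$ meets both $\bdy_0B$ and $\bdy_1B$.
\item The set $\A$ of shortest paths from $\bdy_0B$ to $\bdy_1B$ is a
nonempty finite set of disjoint spanning arcs, perpendicular to $\bdy B$.
\item Every $\alpha\in\A$ has $\omega(\alpha)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Construction.}
Let $Y_1$, $Y_2$, $Y_3$ be the closures of
\[
\Sigma\setminus\Pi_1,\qquad
\Sigma\setminus(\Pi_1\cup\Pi_2\cup\Pi_3),\qquad
\Sigma\setminus\Pi_3 .
\]
For each $i$, obtain a pants decomposition $P^i$ from $P$ by replacing the
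curves in the interior of $Y_i$ with curves that are all non--isotopic to
curves of $P$. Fix a large integer $l$. Define $P_0,\dots,P_{6l}$ by
setting $P_j=P$ for even $j$. For odd $j$, set $P_j=P^1$, $P^2$ or $P^3$
according as $j$ lies in $(0,2l)$, $(2l,4l)$ or $(4l,6l)$.

For each curve $\gamma$, and each maximal interval $[j,j']$ such that
$\gamma$ belongs to all of $P_j,\dots,P_{j'}$, remove $\gamma\times[j,j']$
from $\Sigma\times[0,6l]$. We allow $j=j'$. Call the result $B$. The
removed sets include the three annuli
\begin{equation}\label{eq:annuli}
p_1\times[0,4l],\qquad p_2\times[2l,4l],\qquad p_3\times[2l,6l].
\end{equation}
Each removed annulus can be shrunk to a level curve, placed on the boundary
if the annulus meets the boundary. So after rescaling the interval, $B$ has
the stated form. For now we keep the annuli.

The manifold $B$ is the union of three \emph{stacks} and three
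\emph{columns}. The stacks are its intersections with $Y_1\times[0,2l]$,
$Y_2\times[2l,4l]$ and $Y_3\times[4l,6l]$. The columns are its
intersections with $\Pi_1\times[0,4l]$, $\Pi_2\times[2l,4l]$ and
$\Pi_3\times[2l,6l]$.

Each stack consists of $2l$ pieces as in Theorem~\ref{thm:pared}(1). Up to
reflection there are only three kinds of piece. Each column is the product
of a 3--punctured sphere and an interval. Collapse each column to a single
3--punctured sphere, which does not change the homeomorphism type of $B$,
and glue the pieces by isometries. This gives the metric.

Every curve of $P$ is absent from $P^1$ or from $P^3$, so (1) holds. Hence
every path from $\bdy_0B$ to $\bdy_1B$ meets the compact part of $B$
outside the cusp neighborhoods. It follows that shortest paths exist and
lie in a compact set. They are geodesics perpendicular to the boundary, and
so they are finite in number. If one met itself or another, cutting and
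pasting would produce a shorter path. This proves (2).

\smallskip
\emph{Step 2: Shortest paths avoid the middle of each stack.}
The first column has been collapsed into $\bdy_0B$. It is a boundary
component of the lowest piece of the third stack. That piece is glued,
along the collapsed second column, to the highest piece of the first stack.
The latter piece contains the collapsed third column, which lies in
$\bdy_1B$. So the union of these two pieces contains a path from $\bdy_0B$
to $\bdy_1B$, of length $d_0$ independent of $l$.

Thus each $\alpha\in\A$ has length at most $d_0$, and goes to depth at most
$d_0$ in the cusp neighborhoods. Truncate the three kinds of piece at that
depth. They become compact, so there is $\delta>0$, independent of $l$,
such that any path crossing a truncated piece from bottom to top has length
at least $\delta$. Choose $l>d_0/\delta$. A path from the middle level of a
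stack to $\bdy B$ must cross $l$ pieces of that stack. So $\alpha$ misses
the three surfaces
\begin{equation}\label{eq:walls}
Y_1\times\{l\},\qquad Y_2\times\{3l\},\qquad Y_3\times\{5l\}.
\end{equation}

\smallskip
\emph{Step 3: Shortest paths pass over $p_2$ and then under it.}
View $\alpha$ as a spanning arc in $\Sigma\times[0,6l]$, with the columns
restored. It misses \eqref{eq:annuli} and \eqref{eq:walls}. The complement
of these six surfaces has three components. One lies in $Y_1\times[0,l)$
and one lies in $Y_3\times(5l,6l]$. Neither of these meets both ends of the
product, so $\alpha$ lies in the third. The surface $\Pi_2\times\{3l\}$
divides the third component into two parts, contained in
\[
U^+=(\Pi_1\times[0,3l])\cup(Y_3\times(3l,5l)),\qquad
U^-=(Y_1\times(l,3l))\cup(\Pi_3\times[3l,6l]).
\]
The arc $\alpha$ starts in $U^+$, on $\Pi_1\times\{0\}$, and ends in $U^-$,
on $\Pi_3\times\{6l\}$.

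Put $\alpha$ in general position. Each point where it meets
$p_2\times[0,6l]$ is either an \emph{overpass}, above level $4l$, or an
\emph{underpass}, below level $2l$. Give it the sign $\epsilon=+1$ if the
projection of $\alpha$ enters $\Pi_2$ there, and $\epsilon=-1$ otherwise.

Cut $\alpha$ along $\Pi_2\times\{3l\}$. Subarcs in $U^+$ contain only
overpasses, and subarcs in $U^-$ contain only underpasses. Since $p_2$
separates $\Sigma$, the signs sum to $+1$ on the first subarc, to $-1$ on
the last, and to $0$ on every other. Hence
\begin{equation}\label{eq:overunder}
\sum_{o<u}\epsilon(o)\,\epsilon(u)=-1,
\end{equation}
where the sum is over pairs of an overpass $o$ and a later underpass $u$.

\smallskip
\emph{Step 4: Twisting.}
Let $R\subset\Sigma$ be a thin annulus about $p_2$, which the projection of
each $\alpha\in\A$ crosses in disjoint arcs. Let $V$ be a slight vertical
enlargement of the solid torus $R\times[2l,4l]$. Define a homeomorphism
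$h_m$ of the exterior of $V$ to be the $m$th power of the Dehn twist in $R$
on the part of $R\times[0,6l]$ above $V$, and the identity elsewhere. It
takes level curves to level curves and preserves the curves of $P$. So it
gives a new identification of the same hyperbolic manifold $B$ with a
complement of the stated form. Under it, $\alpha$ becomes $h_m(\alpha)$.

The diagram of $h_m(\alpha)$ agrees with that of $\alpha$ outside $R$.
Inside $R$, the overpasses become disjoint spirals and the underpasses are
unchanged. An overpass $o$ and an underpass $u$ now cross $m+O(1)$ times.
These crossings have sign $\epsilon(o)\epsilon(u)$, up to one overall
choice of convention, and they are reversed exactly when $o<u$. Their loops
have the form $p_2^{\,i}g$ for a fixed $g\in\pi_1(\Sigma)$ and distinct
integers $i$, so at most one of them is inessential. By
\eqref{eq:overunder},
\[
|\omega(h_m(\alpha))|=m+O(1).
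\]
Since $\A$ is finite, one large $m$ gives (3) for all of its members.
\end{proof}

Fix such a block $B$, and let $d$ be the common length of the arcs in $\A$.
Each nonempty subset $\A'\subset\A$ satisfies the hypothesis of
Lemma~\ref{lem:nonfree}. Let $N$ be a common multiple of the resulting
integers.

\subsection{A chain of blocks}

Let $K_-$ and $K_+$ be twisted $I$--bundles over the closed nonorientable
surface of Euler characteristic $-3$. Identify their boundaries with
$\Sigma$ so that $P$ satisfies Theorem~\ref{thm:pared}(2). This can be
arranged by composing any identification with a high power of a
pseudo--Anosov map whose attracting lamination is not invariant under the
covering involution. Let $P'$ be a pants decomposition having no curve in
common with $P$.

For an even integer $J$, form the closed manifold
\[
W=K_-\cup(\Sigma\times[-2,J])\cup K_+ .
\]
Let $\Lambda\subset W$ be the level link consisting of
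\begin{itemize}
\item $P\times\{-2\}$ and $P'\times\{-1\}$;
\item $P\times\{j\}$ for $0\leq j\leq J$;
\item a copy of $\Lambda_B$ in $\Sigma\times[j-1,j]$ for $1\leq j\leq J$,
reflected when $j$ is even.
\end{itemize}
By Theorem~\ref{thm:pared} and Proposition~\ref{prop:block}, the manifold
$X=W\setminus\Lambda$ is hyperbolic of finite volume. Totally geodesic
surfaces $S_0,\dots,S_J$, at the integer levels, cut it into consecutive
parts $B_0,B_1,\dots,B_{J+1}$. The parts $B_1,\dots,B_J$ are copies of $B$,
each the mirror image of the one before.

Choose one component of $P'\times\{-1\}$, and call the corresponding cusp
the \emph{main cusp}. It lies in $B_0$. Every cusp meets at most two
consecutive parts.

Repeated reflection extends each $\alpha\in\A$ to a geodesic
$\widehat\alpha$ from $S_0$ to $S_J$, perpendicular to every $S_j$. Shrink
the cusp neighborhoods, independently of $J$, to miss these geodesics. Let
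$X^\circ$ be their compact complement. Choose disjoint tubes in $X^\circ$
about the geodesics $\widehat\alpha$, symmetric under the reflections and
meeting each $S_j$ in disks. Call an arc in $B_j$ \emph{standard} if it
runs inside one tube from $S_{j-1}$ to $S_j$, and meets these two surfaces
only at its endpoints, transversely.

Let $f$ be the signed distance to the main cusp neighborhood. There is a
constant $a$, independent of $J$, such that
\begin{equation}\label{eq:f}
f\leq jd+a\quad\text{on }X^\circ\cap B_j ,
\end{equation}
because one can reach $B_j$ along some $\widehat\alpha$.

\begin{lemma}\label{lem:follow}
For each $\kappa\geq0$ there is a constant $K$, independent of $J$, with
the following property. Let $\rho$ be a unit speed geodesic segment in $X$
that starts on the boundary of the main cusp neighborhood and satisfies
\eqref{eq:efficient}. Then for all but at most $K$ indices
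$j\in\{1,\dots,J\}$, the intersection of $\rho$ with $B_j$ is empty or is a
single standard arc.
\end{lemma}

\begin{proof}
We may assume $\rho$ meets $S_0$. Let $S_{J'}$ be the last of the surfaces
$S_j$ that it meets, and for $j\leq J'$ let $t_j$ be the first time it
meets $S_j$. Then $t_j-t_{j-1}\geq d$, and so $t_j\geq jd$.

Between times $t_{j-1}$ and $t_j$, the segment crosses $B_j$, and so visits
$X^\circ\cap B_j$. By \eqref{eq:efficient} and \eqref{eq:f}, this gives
$t_{j-1}\leq jd+a+\kappa$. Taking $j=J'$, we find
\begin{equation}\label{eq:excess}
\sum_{j=1}^{J'-1}(t_j-t_{j-1}-d)\leq d+a+\kappa .
\end{equation}

Fix an integer $b\geq2$ with $(b-1)d>a+\kappa$. We claim that if
$j+b\leq J'$, then $\rho$ does not meet $B_j$ at or after time $t_{j+b}$.
By \eqref{eq:efficient} and \eqref{eq:f}, it cannot meet
$X^\circ\cap(B_{j-1}\cup B_j\cup B_{j+1})$ after time $(j+1)d+a+\kappa$,
which is less than $t_{j+b}$. So at or after time $t_{j+b}$ it can neither
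meet $X^\circ\cap B_j$ nor enter a cusp neighborhood that meets $B_j$. It
is not in such a neighborhood at time $t_{j+b}$, because these
neighborhoods miss $S_{j+b}$. This proves the claim.

A path of length $(b+1)d$ from $S_{j-1}$ to $S_{j+b}$ crosses each
intervening block along a member of $\A$. If it is a geodesic, it is
therefore a subarc of some $\widehat\alpha$. By compactness and the
periodicity of the chain, there is $\delta>0$, independent of $J$ and of
$j\geq2$, such that any geodesic segment from $S_{j-1}$ to $S_{j+b}$ of
length less than $(b+1)(d+\delta)$ is $C^1$--close to such a subarc. We take
it close enough to meet $B_j$ in a single standard arc.

Now suppose $j\geq2$, $j+b<J'$, and the terms of \eqref{eq:excess} with
indices $j,\dots,j+b$ are all less than $\delta$. By the last two
paragraphs, $\rho$ meets $B_j$ in a single standard arc. If $j>J'+1$, then
$\rho$ misses $B_j$. By \eqref{eq:excess}, the number of remaining indices
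is at most $(b+1)(d+a+\kappa)/\delta+b+3$.
\end{proof}

\subsection{Filling the manifold}

For $q\geq1$, let $M_q$ be obtained from $X$ by $1/(qN)$ filling on every
cusp except the main one. By Theorem~\ref{thm:filling}, $M_q$ is a
one--cusped hyperbolic manifold when $q$ is large.

Since the surgeries preserve the product, $M_q$ is the complement of a
level knot in a closed manifold $W_q$ that is again a union of two twisted
$I$--bundles. For $0\leq j\leq J$, let $F_j$ be the level
$\Sigma\times\{j\}$, pushed slightly upward near $P\times\{j\}$ so that it
misses $\Lambda$. We may assume $F_j$ lies in $X^\circ$ and agrees with
$S_j$ near the tubes. It is $\pi_1$--injective in $W_q$, and hence in
$M_q$.

\begin{lemma}\label{lem:six}
The tunnel number of $M_q$ is at most $6$.
\end{lemma}

\begin{proof}
The level surface containing the knot splits $W_q$ into two twisted
$I$--bundles. Choose an $I$--fiber in each, disjoint from the knot and from
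each other. The exterior of each fiber in its bundle is a handlebody of
genus $5$. So tubing the level surface along the two fibers gives a
Heegaard surface of genus $6$ that contains the knot.

Push the knot slightly into one handlebody, and join it by a vertical arc
to a spine of that handlebody. The resulting graph has genus $7$, and its
exterior is a handlebody. Sliding its vertices onto the knot gives a system
of $6$ tunnels.
\end{proof}

By Lemma~\ref{lem:canonical}, the next theorem contains
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:efficient}
For every $\kappa\geq0$ and $k\geq1$, there is an orientable, one--cusped,
finite volume hyperbolic 3--manifold of tunnel number at most $6$ in which
no set of $k$ or fewer $\kappa$--efficient geodesics is a tunnel system.
\end{theorem}

\begin{proof}
Let $K$ be given by Lemma~\ref{lem:follow}. Choose an even $J$ so large
that every set of at most $2k(K+2)$ integers misses some $2k+4$ consecutive
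elements of $\{1,\dots,J\}$. By Lemma~\ref{lem:six}, it is enough to show
that $M_q$ has no such tunnel system when $q$ is large. Suppose instead
that for infinitely many $q$, it has a tunnel system $G_q$ of at most $k$
geodesics, all $\kappa$--efficient. We pass to subsequences freely.

\smallskip
\emph{Step 1: A stretch of the chain in which all tunnels are standard.}
Use Theorem~\ref{thm:filling} to regard large compact cores of $X$ as
subsets of $M_q$. Let $f_q$ be the signed distance in $M_q$ to the cusp
neighborhood whose boundary has the same area as that of the main cusp
neighborhood of $X$. Paths in $X$ persist in $M_q$ with almost the same
length. So $\limsup f_q\leq f$, uniformly on compact sets.

Set $s_1=\max_{X^\circ}f+\kappa+2$, and consider a half $\rho_q$ of a
tunnel of $G_q$. Truncate it at time $s_1$ if it is longer than that. The
truncated halves converge to a geodesic segment $\rho$ in $X$, which
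satisfies \eqref{eq:efficient}. By \eqref{eq:efficient} in $M_q$, the
discarded part of $\rho_q$ misses $X^\circ$ and the main cusp neighborhood.
So it lies in a single filling solid torus, which we may assume is
independent of $q$.

Call an index $j$ \emph{bad} for this half if it is one of the exceptions
in Lemma~\ref{lem:follow} for $\rho$, or if $B_j$ meets the cusp
corresponding to that solid torus. There are at most $2k$ halves, and at
most $K+2$ bad indices for each. So there are $2k+4$ consecutive indices
that are bad for no half.

Leaving out at least one of these indices at each end, choose an even
integer $j_0$ such that $j_0+1,\dots,j_0+2k$ are among them. Put
$L_i=F_{j_0+2i}$ for $0\leq i\leq k$. The segments converge smoothly, and
standard arcs are transverse to the $S_j$. So for large $q$, each half
$\rho_q$ either stays below $L_0$, or crosses from $L_0$ to $L_k$ exactly
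once, inside one tube, meeting each $F_j$ on the way exactly once.

Fix such a $q$, and write $M=M_q$ and $G=G_q$. The two halves of a tunnel
share their endpoint. So each tunnel either lies below $L_0$, or goes up
through one tube and comes back down through one tube, possibly the same
one. We call the latter tunnels \emph{long}.

\smallskip
\emph{Step 2: Removing compressions.}
We claim that for some $i\in\{1,\dots,k\}$, the system $G$ is isotopic to a
system $G'$ with the following properties.
\begin{enumerate}
\item[(a)] Each tunnel of $G'$ either lies below $L_{i-1}$, or is a long
tunnel of $G$ in its original position.
\item[(b)] The surface $L_i\setminus G'$ has no compressing disk above it
in $M\setminus G'$.
\end{enumerate}
Property (a) holds for $i=1$ and $G'=G$. Suppose (a) holds for some $i$,
but (b) fails. By Lemma~\ref{lem:ball}, a compressing disk cuts off a ball
above $L_i$ containing the upper arc of at least one long tunnel. Push this
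ball through $L_i$, by an isotopy supported near the ball. The tunnels that
met the ball now lie below $L_i$, and the others have not moved. So (a)
holds with $i+1$ in place of $i$, and there are fewer long tunnels.

Every tunnel system meets every $L_i$, because a handlebody contains no
closed $\pi_1$--injective surface of positive genus. There were at most $k$
long tunnels to begin with. So this process stops with $i\leq k$, proving
the claim. The same observation shows that $G'$ has at least one long
tunnel.

\smallskip
\emph{Step 3: A non--free subgroup.}
Let $Z$ be the product region between $L_{i-1}$ and $L_i$. The system $G'$
meets $Z$ in a nonempty set of spanning arcs. By Lemma~\ref{lem:ball}, both
$L_{i-1}\setminus G'$ and $L_i\setminus G'$ are incompressible in
$Z\setminus G'$. By (a), no arc of $G'$ below $L_{i-1}$ has both endpoints
on $L_{i-1}$, so that lemma also shows $L_{i-1}\setminus G'$ is
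incompressible from below. By (b), $L_i\setminus G'$ is incompressible from
above. Therefore $\pi_1(Z\setminus G')$ injects into $\pi_1(M\setminus G')$,
which is free.

Let $\A'\subset\A$ be the set of arcs whose tubes contain a strand of
$G'\cap Z$. Let $Z'$ be the exterior of these tubes in $Z$. Then
$Z\setminus G'$ is obtained from $Z'$ by attaching the tubes, with their
strands removed, along annuli. The core of each annulus has infinite order
in $\pi_1(Z')$, since it is a boundary curve of an incompressible punctured
level surface. It also has infinite order on the other side, since it is
homologous there to the sum of the meridians of the strands in the tube.
Hence $\pi_1(Z')$ injects into $\pi_1(Z\setminus G')$, and is free.

On the other hand, $Z$ is obtained from a block and its mirror image by
$1/(qN)$ surgeries on a level link that misses the tubes and the middle
level $F_{j_0+2i-1}$. The tubes are regular neighborhoods of the arcs of
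$\A'$, extended by reflection. By Lemma~\ref{lem:nonfree} and the choice of
$N$, the group $\pi_1(Z')$ is not free. This contradiction completes the
proof.
\end{proof}

For fixed $\kappa$, one can take $J=O(k^2)$ in this proof, and
$\operatorname{vol}(M_q)<\operatorname{vol}(X)=O(J)$. So in these manifolds
the number of canonical edges needed to form a tunnel system is at least a
fixed positive multiple of the square root of the volume.

\end{document}
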